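\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate,a4wide,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\A}{\mathcal A}
\newcommand{\K}{\mathcal K}
\renewcommand{\S}{\mathcal S}
\newcommand{\I}{\mathcal I}
\newcommand{\E}{\mathcal E}
\newcommand{\M}{\mathcal M}
\newcommand{\D}{\mathcal D}
\newcommand{\Cp}{\mathcal C}
\newcommand{\Ha}{\mathcal H^{N-1}}
\newcommand{\Hs}{\mathring H^{1/2}}
\newcommand{\oE}{\overline E_\lambda}
\newcommand{\Om}{\Omega}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dive}{div}
\numberwithin{equation}{section}

\title[Conducting drops at and above the critical charge]{Conducting drops in a confining potential\\ at and above the critical charge}
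\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider charged conducting drops in $\R^N$, $N\ge2$, whose energy is the sum of the perimeter, the Riesz capacitary energy of exponent $N-1$ and a confining potential. For $N=2$ this is the flat drop model of Muratov, Novaga and Ruffini, who obtained existence of minimizers strictly below a critical charge. We compute the relaxed energy of every measurable set. We then show that the charges for which a minimizer exists form a closed bounded set, which contains the critical charge, and we characterize its maximum. This set need not be an interval, even for a planar harmonic potential. For every charge, minimizers of the relaxed energy are of class $C^{2,\gamma}$ outside a set of dimension at most $N-8$, satisfy the Euler--Lagrange equation, and are smooth there if the potential is smooth.
\end{abstract}

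\maketitle
\tableofcontents

\section{Introduction}

The subject of this paper is a variational model for a charged drop of conducting liquid held by an external potential. As in the classical model of Rayleigh \cite{Ray}, surface tension keeps the drop together while the repulsion between the charges tends to break it up. For a compact set $\Om\subset\R^N$, $N\ge2$, with smooth boundary and volume $m$, the energy is
\begin{equation}\label{energy}
E_\lambda(\Om):=P(\Om)+\lambda\,\I(\Om)+\int_\Om g\,dx,\qquad
\I(\Om):=\inf_{\mu\in\mathcal P(\Om)}\iint\frac{d\mu(x)\,d\mu(y)}{|x-y|^{N-1}}.
\end{equation}
Here $P$ is the perimeter, $\mathcal P(\Om)$ is the set of probability measures on $\Om$, $\lambda>0$ is proportional to the square of the charge, and $g$ is the potential. For $N=2$ the kernel is the Coulomb one and \eqref{energy} describes flat drops \cite{MNR18,MNR22}. The exponent $N-1$ is critical, because the capacity $1/\I$ scales like the perimeter. For smaller exponents the problem is ill-posed \cite{GNR15}.

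The case $g=0$ is now understood. Let $\omega_k$ be the volume of the unit ball of $\R^k$, and set
\begin{equation}\label{lamc}
\lambda_c(m):=2\omega_{N-1}\Big(\frac m{\omega_N}\Big)^{\frac{2(N-1)}N},
\end{equation}
which is $4m/\pi$ if $N=2$. Then balls are the only minimizers for $\lambda\le\lambda_c(m)$, and there is no minimizer for $\lambda>\lambda_c(m)$. This was proved in the plane by Muratov, Novaga and Ruffini \cite{MNR18}, and recently for $N\ge3$ by Luo and Shi \cite{LS}, after Goldman, Novaga and Ruffini \cite{GNR22} had treated small $\lambda$.

In the presence of a potential the minimizers are no longer explicit. For $N=2$, Muratov, Novaga and Ruffini \cite{MNR22} computed the relaxation of $E_\lambda$ at compact sets with boundary of finite length. For coercive $g$ and $\lambda<\lambda_c(m)$ they proved existence of minimizers, together with density estimates which degenerate as $\lambda\to\lambda_c(m)$. They also derived the Euler--Lagrange equation under an a priori assumption of $C^2$ regularity. Regularity of class $C^{1,\gamma}$ was later obtained in \cite[Theorem 1.4]{GNR22}, in every dimension, but only for sufficiently small $\lambda$. We know of no earlier existence or regularity result for general confining potentials when $\lambda\ge\lambda_c(m)$, nor of a regularity result beyond density estimates which covers all $\lambda<\lambda_c(m)$.

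Here we treat all $\lambda>0$ and all $N\ge2$. In Theorem \ref{t:rel} we compute the relaxed energy of an arbitrary measurable set. In Theorem \ref{t:ex} we prove that minimizers exist for $\lambda\le\lambda_c(m)$, endpoint included, and for most potentials also beyond it. We also show that there is a largest value $\lambda_*$ for which they exist, and that it is determined by a variational problem in which $\lambda$ does not appear. One would then expect existence to hold exactly for $\lambda\le\lambda_*$. In Theorem \ref{t:gap} we show that this is false: as the charge increases, minimizers may disappear and then reappear. Finally, in Theorem \ref{t:reg} we obtain the regularity of minimizers, and the Euler--Lagrange equation, with no restriction on the charge.

\section{Statement of the main results}

We write $B_r(x)$ for open balls and $B_r:=B_r(0)$. Following \cite{MNR22}, we let $\A_m$ be the class of measurable subsets of $\R^N$ of volume $m>0$, and
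\begin{align*}
\S_m&:=\{\Om\in\A_m:\ \Om\text{ compact},\ \partial\Om\text{ smooth}\},\\
\K_m&:=\{\Om\in\A_m:\ \Om\text{ compact},\ \Ha(\partial\Om)<\infty\}.
\end{align*}
For a measurable set $\Om$, let $\D(\Om)$ be the set of bounded, nonnegative, compactly supported functions which vanish outside $\Om$. We define
\begin{equation}\label{defI}
\I(\Om):=\inf\Big\{\iint\frac{f(x)f(y)}{|x-y|^{N-1}}\,dx\,dy:\ f\in\D(\Om),\ \int f=1\Big\}.
\end{equation}
This quantity is insensitive to null sets, and on $\K_m$ it agrees with the one in \eqref{energy} (see Section \ref{s:prel}). With $P$ the De Giorgi perimeter, $E_\lambda$ is thus defined on $\A_m$. Its relaxation from smooth sets is
\[
\oE(\Om):=\inf\Big\{\liminf_{n\to\infty}E_\lambda(\Om_n):\ \Om_n\in\S_m,\ |\Om_n\Delta\Om|\to0\Big\}.
\]
For $\Om\in\A_m$ of finite perimeter we set
\begin{equation}\label{defF}
\sigma:=\frac{N\omega_N}{\sqrt{2\omega_{N-1}}},\qquad
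\lambda_\Om:=\Big(\frac\sigma{\I(\Om)}\Big)^2,\qquad
F(\Om):=P(\Om)-\frac{\sigma^2}{\I(\Om)}+\int_\Om g\,dx,
\end{equation}
and we let $F(\Om):=+\infty$ if $P(\Om)=\infty$. Note that $\sigma=\pi$ for $N=2$.

\begin{theorem}\label{t:rel}
Let $N\ge2$ and let $g$ be continuous and bounded from below. For $\Om\in\A_m$ we have $\oE(\Om)=+\infty$ if $P(\Om)=\infty$, and otherwise
\begin{equation}\label{relax}
\oE(\Om)=\begin{cases}E_\lambda(\Om)&\text{if }\lambda\le\lambda_\Om,\\
F(\Om)+2\sigma\sqrt\lambda&\text{if }\lambda>\lambda_\Om.\end{cases}
\end{equation}
In particular, $E_\lambda$ is $L^1$-lower semicontinuous on $\A_m$ if and only if $\lambda\le\lambda_c(m)$.
\end{theorem}

For $N=2$ and $\Om\in\K_m$ this is \cite[Theorem 1]{MNR22}. Having the formula on all of $\A_m$ is what allows us to study the minimizers of $\oE$ directly.

Let $\mathcal G$ be the class of locally Lipschitz functions $g:\R^N\to[0,\infty)$ with $g(x)\to\infty$ as $|x|\to\infty$. For $g\in\mathcal G$ we define the \emph{existence set}
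\[
\Lambda=\Lambda(m,g):=\{\lambda>0:\ E_\lambda\text{ has a minimizer in }\K_m\}.
\]
We also write $\Om^+:=\{x\in\R^N:\ |\Om\cap B_r(x)|>0\text{ for all }r>0\}$.

\begin{theorem}\label{t:ex}
Let $N\ge2$, $m>0$ and $g\in\mathcal G$.
\begin{enumerate}[\rm(i)]
\item For every $\lambda>0$ the energy $\oE$ has a minimizer in $\A_m$. Every minimizer $\Om$ is equivalent to $\Om^+$, which belongs to $\K_m$ and lies in a ball $B_{R_0}$ independent of $\lambda$. Moreover, $\lambda\in\Lambda$ if and only if $\lambda_\Om\ge\lambda$ for some minimizer $\Om$ of $\oE$.
\item The functional $F$ has minimizers in $\A_m$, and
\[
\lambda_*:=\max\{\lambda_\Om:\ \Om\text{ minimizes }F\text{ in }\A_m\}
\]
exists and is finite. The set $\Lambda$ is closed in $(0,\infty)$, and
\[
(0,\lambda_c(m)]\cup\{\lambda_*\}\subset\Lambda\subset(0,\lambda_*].
\]
For $\lambda\ge\lambda_*$ we have $\inf_{\K_m}E_\lambda=\min F+2\sigma\sqrt\lambda$, and $\oE$ and $F$ have the same minimizers.
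\item If $g$ is not constant on the boundary of any ball of volume $m$, then $\Lambda$ contains $(0,\lambda_c(m)+\delta]$ for some $\delta>0$. If a ball minimizes $\int_\Om g\,dx$ in $\A_m$, then $\Lambda=(0,\lambda_c(m)]$. If $g$ is convex, one of these two cases occurs.
\end{enumerate}
\end{theorem}

The second case in (iii) includes all radially nondecreasing potentials. Hence $(0,\lambda_c(m)]$ is exactly the range in which existence holds for every $g\in\mathcal G$. On the other hand, $\lambda_*/\lambda_c(m)$ can be arbitrarily large (Remark \ref{r:large}). The next result shows that the inclusions in (ii) cannot be replaced by $\Lambda=(0,\lambda_*]$.

\begin{theorem}\label{t:gap}
For every $N\ge2$ and $m>0$ there is $g\in\mathcal G$ such that $\Lambda(m,g)$ is not an interval. If $N=2$, one can take $g(x)=a_1x_1^2+a_2x_2^2$ with suitable $a_1,a_2>0$.
\end{theorem}

We do not know whether quadratic examples exist for $N\ge3$.

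To state the regularity result, let $v_\Om$ be the potential of the equilibrium measure of $\Om$, so that $v_\Om=\I(\Om)$ in the interior of $\Om$. With $\nu$ the outer normal, set
\[
\partial_\nu^{1/2}v_\Om(x):=\lim_{s\to0^+}\frac{v_\Om(x+s\nu(x))-\I(\Om)}{s^{1/2}}.
\]

\begin{theorem}\label{t:reg}
Let $N\ge2$, $g\in\mathcal G$ and $\lambda>0$. Let $\Om=\Om^+$ be a minimizer of $\oE$ in $\A_m$, for instance a minimizer of $E_\lambda$ in $\K_m$. Then the reduced boundary $\Gamma$ of $\Om$ is relatively open in $\partial\Om$ and is a hypersurface of class $C^{2,\gamma}$ for every $\gamma<1$. The set $\partial\Om\setminus\Gamma$ is empty if $N\le7$, and has Hausdorff dimension at most $N-8$ otherwise. There is $p\in\R$ such that
\begin{equation}\label{EL}
\kappa-\frac{\min\{\lambda,\lambda_\Om\}}{4(N-1)\omega_{N-1}}\,(\partial_\nu^{1/2}v_\Om)^2+g=p\qquad\text{on }\Gamma,
\end{equation}
where $\kappa$ is the sum of the principal curvatures, positive for balls. If $g\in C^{k,\gamma}_{\rm loc}$ with $k\ge1$ and $0<\gamma<1$, then $\Gamma$ is of class $C^{k+2,\gamma}$.
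\end{theorem}

In particular, if $N\le7$ and $g$ is smooth, then $E_\lambda$ has a minimizer in $\S_m$ exactly when $\lambda\in\Lambda$. For $N=2$ and $\lambda\le\lambda_\Om$, \eqref{EL} is the equation of \cite[Theorem 7]{MNR22}.

The proofs rest on one observation. When a piece $V$ is removed from a drop, \cite[Lemma 13]{MNR22} estimates the loss of capacity by the capacity of $V$. At the critical charge this exactly cancels the gain in perimeter. However, $V$ lies in the electric potential of the rest of the drop, and this reduces the loss by a definite factor (Lemma \ref{l:union}). In the relaxed energy the coefficient of the capacity never exceeds its critical value, so this factor yields estimates which are uniform in $\lambda$.

\section{Preliminaries: capacitary estimates and deformations}\label{s:prel}

Throughout, $c$ is a positive constant which may change from line to line. We write
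\[
G(E):=\int_Eg\,dx,\qquad \Cp(E):=\frac{\sigma^2}{\I(E)},\qquad k(x):=\sigma^{-2}|x|^{1-N},
\]
with $\Cp(E)=0$ if $|E|=0$.

Measures of finite energy do not charge sets of finite $\Ha$ measure \cite[Theorem 8.7]{Mat}. This has two consequences. First, the equilibrium measure of a set in $\K_m$ is concentrated on its interior. Restricting it to compact subsets of the interior and mollifying, we see that \eqref{energy} and \eqref{defI} agree on $\K_m$. Second, if $K$ is compact, $\Ha(K)<\infty$ and $K^\delta:=\{\dist(\cdot,K)<\delta\}$, then
\begin{equation}\label{polar}
\Cp(K^\delta)\to0\qquad\text{as }\delta\to0.
\end{equation}
Otherwise, a weak limit of densities of bounded energy would be a probability measure on $K$ of finite energy.

Let $\Hs$ be the Hilbert space of functions $u\in L^{2N/(N-1)}(\R^N)$ with
\[
\|u\|^2:=a_N\iint\frac{|u(x)-u(y)|^2}{|x-y|^{N+1}}\,dx\,dy<\infty.
\]
Since $k$ is a multiple of the fundamental solution of $(-\Delta)^{1/2}$, we can fix $a_N$ so that $\langle k*f,u\rangle=\int fu$ for $f\in\D(\R^N)$ and $u\in\Hs$. Then
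\begin{equation}\label{dual}
\Cp(E)=\sup_{f\in\D(E)}J(f),\qquad J(f):=2\int f-\|k*f\|^2.
\end{equation}
Thus $\Cp$ is monotone, and $\Cp(tE)=t^{N-1}\Cp(E)$. It is also lower semicontinuous in $L^1$, because $J(f\chi_{E_n})\to J(f)$ if $E_n\to E$ and $f\in\D(E)$. Adding almost optimal densities of masses $\Cp(A_i)$ we obtain, for finitely many sets $A_i$ of finite capacity at positive mutual distances,
\begin{equation}\label{far}
\Cp\Big(\bigcup_iA_i\Big)\ge\sum_i\Cp(A_i)-\sigma^{-2}\sum_{i\ne j}\frac{\Cp(A_i)\Cp(A_j)}{\dist(A_i,A_j)^{N-1}}.
\end{equation}

Let $\Pi_\rho(x)=c\rho(\rho^2+|x|^2)^{-(N+1)/2}$ be the Poisson kernel, normalized by $\int\Pi_\rho=1$. The next lemma is classical for compact sets \cite{Lan}. We check it for the definition \eqref{defI}.

\begin{lemma}\label{l:pot}
We have $\Cp(E)=\inf\{\|u\|^2:\ u\in\Hs,\ u\ge1\text{ a.e.\ on }E\}$. If $\Cp(E)<\infty$, there is a unique minimizer $u_E$. It satisfies $0\le u_E\le1$ and $\Pi_\rho*u_E\le u_E$ a.e.\ for every $\rho>0$. Moreover, $\langle u_E,w\rangle=0$ for every $w\in\Hs$ vanishing a.e.\ on $E$.
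\end{lemma}

\begin{proof}
If $u\ge1$ on $E$ and $f\in\D(E)$, then $\|u\|^2\ge2\langle u,k*f\rangle-\|k*f\|^2\ge J(f)$.

Conversely, let $\Cp(E)<\infty$ and let $(f_n)$ be a maximizing sequence in \eqref{dual}. By the parallelogram law $k*f_n$ converges in $\Hs$ to some $u$. Passing to the limit in $J(f_n+tf)\le\Cp(E)$, and then letting $t\to0^+$, we get $\int f(1-u)\le0$ for all $f\in\D(E)$. Hence $u\ge1$ a.e.\ on $E$. The inequalities $J(tf_n)\le\Cp(E)$ give $t(\Cp(E)+\|u\|^2)-t^2\|u\|^2\le\Cp(E)$ for all $t>0$, with equality at $t=1$. Therefore $\|u\|^2=\Cp(E)$.

Uniqueness follows from strict convexity, the bounds from truncation, and the orthogonality from varying $u$ by $tw$. Finally,
\begin{equation}\label{poisson}
\Pi_\rho*k=\sigma^{-2}(|x|^2+\rho^2)^{\frac{1-N}2}\le k,
\end{equation}
so $\Pi_\rho*(k*f_n)\le k*f_n$, and this passes to the limit.
\end{proof}

For $\Om\in\K_m$ we have $v_\Om=\I(\Om)u_\Om$ a.e.

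\begin{lemma}\label{l:union}
Let $E$ and $V$ have finite capacity. If $a\in[0,1]$ and $u_E\ge a$ a.e.\ on $V$, then
\begin{equation}\label{union}
\Cp(E\cup V)\le\Cp(E)+(1-a)\,\Cp(V).
\end{equation}
Moreover, for every ball $B_R(y)$ and a.e.\ $x$,
\begin{equation}\label{lowpot}
u_E(x)\ge c(N)\,|E\cap B_R(y)|^{\frac{N-1}N}(R+|x-y|)^{1-N}.
\end{equation}
\end{lemma}

\begin{proof}
Let $z:=u_E+(1-a)u_V$ and $w:=\min\{z,1\}$, so that $w=1$ on $E\cup V$. Both $w$ and $z-w$ are nondecreasing functions of $z$, hence $\langle z-w,w\rangle\ge0$. Since $w-u_E$ vanishes on $E$ and $w-u_V$ vanishes on $V$, Lemma \ref{l:pot} gives
\[
\Cp(E\cup V)\le\|w\|^2\le\langle z,w\rangle=\|u_E\|^2+(1-a)\|u_V\|^2.
\]

For \eqref{lowpot}, let $E':=E\cap B_R(y)$ have positive measure, and set $z:=k*\chi_{E'}/\sup(k*\chi_{E'})$. The function $w:=(z-u_E)_+$ vanishes on $E$, so it is orthogonal to both $z$ and $u_E$. Hence $\|w\|^2\le\langle z-u_E,w\rangle=0$, that is, $u_E\ge z$. It remains to note that $\sup(k*\chi_{E'})\le c|E'|^{1/N}$.
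\end{proof}

We next recall two sharp inequalities. For compact sets with $\Ha(\partial E)<\infty$, the second one and its equality case are in \cite{MNR18} for $N=2$ and in \cite[Proposition 2.1]{LS} for all $N$. We repeat the projection argument of \cite{LS}, which goes back to Mattila \cite[Chapter 9]{Mat}, since we need the inequality for general sets.

\begin{lemma}\label{l:sharp}
Let $E\in\A_m$ have finite perimeter and let $B$ be a ball of volume $m$. Then
\[
P(B)=\Cp(B)\le\Cp(E)\le P(E).
\]
If $\Cp(E)=\Cp(B)$, or if $E\in\K_m$ and $\Cp(E)=P(E)$, then $E$ is equivalent to a ball.
\end{lemma}

\begin{proof}
For $e\in\mathbb S^{N-1}$, let $A_e$ be the set of $z\in e^\perp$ such that the line $z+\R e$ meets $E$ in positive length. By slicing, $2\Ha(A_e)\le\int_{\partial^*E}|\nu\cdot e|\,d\Ha$. Hence $\int_{\mathbb S^{N-1}}\Ha(A_e)\,de\le\omega_{N-1}P(E)$. Let $f\in\D(E)$ with $\int f=1$, and let $Xf(e,z):=\int_\R f(z+te)\,dt$. By the Cauchy--Schwarz inequality and polar coordinates,
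\begin{align*}
(N\omega_N)^2=\Big(\int_{\mathbb S^{N-1}}\int_{A_e}Xf\Big)^2
&\le\omega_{N-1}P(E)\int_{\mathbb S^{N-1}}\int_{e^\perp}(Xf)^2\\
&=2\omega_{N-1}P(E)\iint\frac{f(x)f(y)}{|x-y|^{N-1}}\,dx\,dy.
\end{align*}
This is $\Cp(E)\le P(E)$. For $E=B_1$, equality is approached by normalized truncations of $(1-|x|^2)^{-1/2}$, whose integral along every chord is $\pi$. The equality case in $\K_m$ is \cite[Proposition 2.1]{LS}.

The symmetric decreasing rearrangement satisfies $\|u_E^*\|\le\|u_E\|$, with equality only if $u_E$ is a translate of $u_E^*$ \cite[Theorem A.1]{FS}. This gives $\Cp(B)\le\Cp(E)$. In case of equality, $\{u_E=1\}$ is equivalent to a ball which contains $E$ and has capacity at most $\Cp(B)$. Its volume is then $m$.
\end{proof}

In particular $\lambda_\Om=(\Cp(\Om)/\sigma)^2\ge\lambda_c(m)$, with equality only for balls.

To adjust volumes we use local dilations, as in \cite{MNR22}. Fix $\varphi\in C_c^\infty(B_2)$ with $\varphi=1$ on $B_1$. Given $R>0$, let $\Phi_t(x):=(1+t\varphi(x/R))x$. It will be important that the error in the capacity does not depend on the set.

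\begin{lemma}\label{l:def}
There are $\eps_0\in(0,\frac14)$ and $c>0$, depending only on $N$, with the following property. Let $\Om\in\A_m$ satisfy $|\Om\setminus B_R|\le\eps_0m$, and let $E$ have finite perimeter and $|E\Delta\Om|\le\eps_0m$. Then there is $t$ with $|t|\le2\big||E|-m\big|/m$ such that $E':=\Phi_t(E)\in\A_m$ and
\begin{gather*}
P(E')\le P(E)+c|t|P(E;B_{2R}),\qquad \Cp(E')\ge\Cp(E)-c|t|R^{N-1},\\
G(E')\le G(E)+\int_{B_{2R}}|g(\Phi_t)\det\nabla\Phi_t-g|\,dx.
\end{gather*}
\end{lemma}

\begin{proof}
If $\eps_0$ is small and $|t|\le2\eps_0$, then $\Phi_t$ is a diffeomorphism equal to the identity outside $B_{2R}$, and
\[
\frac d{dt}|\Phi_t(E)|\ge N(1+t)^{N-1}|E\cap B_R|-c|E\setminus B_R|\ge\frac m2.
\]
This gives $t$. The estimates for $P$ and $G$ follow from the area formula. With $u:=u_{E'}$, a change of variables gives
\[
\Cp(E)\le\|u\circ\Phi_t\|^2\le\Cp(E')+c|t|\int_{B_{2R}}\int_{\R^N}\frac{|u(x)-u(y)|^2}{|x-y|^{N+1}}\,dy\,dx.
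\]
Since $0\le u\le1$, the region $|y|\ge3R$ contributes at most $cR^{N-1}$ to the integral. For the rest, take $0\le\eta\le1$ with $\eta=1$ on $B_{3R}$ and $\|\eta\|^2\le cR^{N-1}$. The function $w:=\max\{u,\eta\}$ is admissible for $E'$ and constant on $B_{3R}$. Moreover, $|w(x)-w(y)|^2\le|u(x)-u(y)|^2+|\eta(x)-\eta(y)|^2$. Hence $\|u\|\le\|w\|$ implies
\[
a_N\int_{B_{3R}}\int_{B_{3R}}\frac{|u(x)-u(y)|^2}{|x-y|^{N+1}}\,dy\,dx\le\|\eta\|^2.\qedhere
\]
\end{proof}

\section{The relaxed energy: Proof of Theorem \ref{t:rel}}

From now on $\tau:=\sigma\sqrt\lambda$, so that $\lambda\le\lambda_\Om$ means $\tau\le\Cp(\Om)$. For $t>0$ let
\[
\psi_\tau(t):=\min_{s\ge0}\Big\{s+\frac{\tau^2}{t+s}\Big\}=2\tau-t+\phi_\tau(t),\qquad\phi_\tau(t):=\frac{(t-\tau)_+^2}t.
\]
These functions are of class $C^1$, with $-1\le\psi_\tau'<0$ and $0\le\phi'_\tau\le1$. Let $\E_\lambda$ denote the right-hand side of \eqref{relax}, extended by $+\infty$ to sets of infinite perimeter. On sets of finite perimeter,
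\begin{equation}\label{forms}
\E_\lambda=P+G+\psi_\tau(\Cp)=F+2\tau+\phi_\tau(\Cp),\qquad E_\lambda=F+2\tau+\frac{(\Cp-\tau)^2}\Cp.
\end{equation}

The lower bound follows from the fact that any capacity lost in a limit is paid for by lost perimeter.

\begin{proposition}\label{p:lsc}
Let $\Om_n,\Om\in\A_m$ satisfy $|\Om_n\Delta\Om|\to0$ and $P(\Om_n)\to P(\Om)+s<\infty$. Then
\[
\limsup_{n\to\infty}\Cp(\Om_n)\le\Cp(\Om)+(1-a)s
\]
with $a=0$. If all the sets lie in $B_R$, this holds with some $a=a(N,m,R)>0$.
\end{proposition}

\begin{proof}
By Lemma \ref{l:union} with $E=\Om$ and $V=\Om_n\setminus\Om$, it suffices to prove that $\limsup\Cp(\Om_n\setminus\Om)\le s$.

Fix $\eps>0$ and a compact set $K\subset\partial^*\Om$ with $P(\Om;\R^N\setminus K)<\eps$. By \eqref{polar} there is $\delta>0$ with $\Cp(K^{2\delta})<\eps$. Let $0\le\eta\le1$ be a Lipschitz function equal to $0$ on $K^\delta$ and to $1$ outside $K^{2\delta}$. The functions $w_n:=\eta\chi_{\Om_n\setminus\Om}$ satisfy
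\begin{align*}
|Dw_n|(\R^N)&\le P(\Om_n;\{\eta>0\})+P(\Om;\{\eta>0\})+\|\nabla\eta\|_\infty|\Om_n\setminus\Om|\\
&\le P(\Om_n)-P(\Om_n;K^\delta)+\eps+o(1).
\end{align*}
Since $\liminf P(\Om_n;K^\delta)\ge P(\Om)-\eps$, we get $\limsup|Dw_n|(\R^N)\le s+2\eps$.

By the coarea formula, some set $\{w_n>\theta\}$ with $0<\theta<1$ has perimeter at most $|Dw_n|(\R^N)$. This set contains $\Om_n\setminus(\Om\cup K^{2\delta})$. Lemma \ref{l:sharp} and the subadditivity of $\Cp$, which is \eqref{union} with $a=0$, give $\limsup\Cp(\Om_n\setminus\Om)\le s+3\eps$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:rel}]
We may assume $g\ge0$.

\emph{Step 1: Lower bound.} Let $\Om_n\to\Om$ in $L^1$ with $\E_\lambda(\Om_n)$ bounded. Along a subsequence, $P(\Om_n)\to P(\Om)+s$ with $s\ge0$. Proposition \ref{p:lsc} gives $\liminf\psi_\tau(\Cp(\Om_n))\ge\psi_\tau(\Cp(\Om))-s$. Together with Fatou's lemma for $G$, this shows that $\E_\lambda$ is lower semicontinuous on $\A_m$. Since $\E_\lambda\le E_\lambda$, we obtain $\E_\lambda\le\oE$.

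\emph{Step 2: Upper bound.} Let $\E_\lambda(\Om)<\infty$ and $s:=(\tau-\Cp(\Om))_+$. By truncation and smoothing \cite[Theorem 13.8]{Mag}, there are smooth compact sets $A_n\to\Om$ with $P(A_n)\to P(\Om)$ and $G(A_n)\to G(\Om)$. By lower semicontinuity, $\liminf\Cp(A_n)\ge\Cp(\Om)$.

If $s>0$ we add a cloud of droplets, as in \cite{MNR22}. Let $A_n\subset B_{\rho/4}$. Let $D$ be the union of $j^N$ equal closed balls of total perimeter $s$, centered at the points $x_i$ of $\frac\rho j\mathbb Z^N\cap[\rho,2\rho)^N$. Their radius is of order $j^{-N/(N-1)}$, hence less than $\rho/(4j)$ for large $j$. Since $\sum_{l\ne i}|x_i-x_l|^{1-N}\le cj^N\rho^{1-N}$, \eqref{far} gives
\[
\Cp(A_n\cup D)\ge\Cp(A_n)+s-cs\,(s+\Cp(A_n))\rho^{1-N}.
\]
Choosing first $\rho$ and then $j$ large, we find $D_n$ with $|D_n|+G(D_n)\le1/n$ and $\Cp(A_n\cup D_n)\ge\Cp(A_n)+s-1/n$. If $s=0$, let $D_n=\emptyset$.

Lemma \ref{l:def}, with $R$ fixed, turns $A_n\cup D_n$ into sets $\Om_n\in\S_m$ which converge to $\Om$ and satisfy
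\[
\limsup_{n\to\infty}E_\lambda(\Om_n)\le P(\Om)+s+G(\Om)+\frac{\tau^2}{\Cp(\Om)+s}=\E_\lambda(\Om).
\]

Finally, Lemma \ref{l:sharp} and \eqref{forms} show that $E_\lambda=\E_\lambda$ on $\A_m$ if $\lambda\le\lambda_c(m)$, and that $\E_\lambda<E_\lambda$ on balls otherwise.
\end{proof}

\section{Existence of minimizers: Proof of Theorem \ref{t:ex}}\label{s:ex}

Let $g\in\mathcal G$, and let $\M_\lambda$ be the set of minimizers of $\E_\lambda=\oE$ in $\A_m$. It is not empty. Indeed, $\E_\lambda$ is lower semicontinuous and $\E_\lambda\ge P+G$, so its sublevel sets are compact in $L^1$. Since $-1\le\psi_\tau'<0$, every $\Om\in\M_\lambda$ satisfies
\begin{equation}\label{QM}
P(\Om)+G(\Om)\le P(E)+G(E)+(\Cp(\Om)-\Cp(E))_+
\end{equation}
for all $E\in\A_m$ of finite perimeter.

The parameter $\lambda$ does not appear in \eqref{QM}. Accordingly, the constants in the next two results depend only on $N$, $m$ and $g$. They are uniform over families of potentials which are uniformly coercive and bounded in $W^{1,\infty}_{\rm loc}$.

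\begin{lemma}\label{l:pen}
There is $R_1>0$ such that every $\Om\in\M_\lambda$ satisfies $|\Om\setminus B_{R_1}|\le\eps_0m$, and $P(\Om;B_R)\le c(R)$ for all $R>0$. Moreover, if $E$ has finite perimeter and $|E\Delta\Om|\le\eps_0m$, then
\begin{equation}\label{pen}
P(\Om)+G(\Om)\le P(E)+G(E)+(\Cp(\Om)-\Cp(E))_++c\big(1+P(E;B_{2R_1})\big)\big||E|-m\big|.
\end{equation}
\end{lemma}

\begin{proof}
Take in \eqref{QM} the ball $B$ of volume $m$ centered at the origin. Lemma \ref{l:sharp} gives $G(\Om)\le G(B)$, and the coercivity of $g$ provides $R_1$.

Next take $E:=(\Om\setminus B_R)\cup B'$, where $B'\subset B_R$ is a ball of volume $|\Om\cap B_R|$. Since $\Cp(\Om)-\Cp(E)\le\Cp(B_R)=P(B_R)$, we get $P(\Om;B_R)\le3P(B_R)+G(B_R)$.

Finally, \eqref{pen} follows from \eqref{QM} applied to the set $E'$ of Lemma \ref{l:def}, with $R=R_1$, because $g$ is Lipschitz on $B_{2R_1}$.
\end{proof}

\begin{proposition}\label{p:dens}
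There are $R_0,r_0,c_0>0$ such that, for every $\lambda>0$, every $\Om\in\M_\lambda$ and every $r\le r_0$, we have $\Om^+\subset B_{R_0}$ and
\begin{equation}\label{dens}
|\Om\cap B_r(x)|\ge c_0r^N\quad\text{for }x\in\Om^+,\qquad|B_r(x)\setminus\Om|\ge c_0r^N\quad\text{for }x\in\partial\Om^+.
\end{equation}
Moreover, $|\Om\Delta\Om^+|=0$ and $\Ha(\partial\Om^+)=P(\Om)\le c$. In particular $\Om^+\in\K_m$.
\end{proposition}

\begin{proof}
\emph{Step 1: Removing a piece of $\Om$.} Fix $r_1\le1$ with $|B_{r_1}|\le\eps_0m$. Let $A$ be either $B_r(x)$ with $r\le r_1$, or $\R^N\setminus B_r$ with $r\ge R_1$. Set $V:=\Om\cap A$, $E:=\Om\setminus A$ and $v(r):=|V|$. For a.e.\ $r$ we have
\begin{equation}\label{cut}
P(E)=P(\Om)-P(V)+2|v'(r)|,
\end{equation}
and $P(E;B_{2R_1})\le c$ by Lemma \ref{l:pen}. Since $|E\cap B_{R_1}|\ge m/2$, Lemmas \ref{l:union} and \ref{l:sharp} give $\Cp(\Om)-\Cp(E)\le(1-a)P(V)$. Here $a=c(1+|x|)^{1-N}$ if $A=B_r(x)$, and $a=0$ in the other case. Thus \eqref{pen} yields a constant $M$ such that
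\begin{equation}\label{remove}
aP(V)+G(V)\le2|v'(r)|+Mv(r)\qquad\text{for a.e.\ }r.
\end{equation}

\emph{Step 2: Boundedness.} Choose $R_2\ge R_1$ such that $g\ge M+2$ outside $B_{R_2}$. For $A=\R^N\setminus B_r$ and $r\ge R_2$, \eqref{remove} gives $v'\le-v$. Hence
\[
|\Om\setminus B_r|\le me^{R_2-r}\qquad\text{for }r\ge R_2.
\]
Now let $x\in\Om^+$ with $|x|\ge R_2+1$, and let $A=B_r(x)$. Then $v(r)>0$, and \eqref{remove} gives $aP(V)\le2v'$. By the isoperimetric inequality $(v^{1/N})'\ge ca$. Therefore
\[
c\,r_1^N(1+|x|)^{-N(N-1)}\le|\Om\cap B_{r_1}(x)|\le me^{R_2+1-|x|}.
\]
This bounds $|x|$ by a constant $R_0$. Lemma \ref{l:pen} then gives $P(\Om)\le c$.

\emph{Step 3: Density estimates.} For $x\in\Om^+$ we now have $a\ge c$ in \eqref{remove}, so $cv^{(N-1)/N}\le2v'+Mv$. For $r\le r_0$ small the last term can be absorbed, and integration gives the first inequality in \eqref{dens}.

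If $x\in\partial\Om^+$, then $w(r):=|B_r(x)\setminus\Om|>0$ for all $r>0$. Take $E:=\Om\cup B_r(x)$ in \eqref{pen}. The capacitary term vanishes, and we get $P(B_r(x)\setminus\Om)\le2w'+cw$ for a.e.\ $r\le r_1$. The second inequality follows in the same way.

The first inequality and Lebesgue's density theorem give $|\Om\Delta\Om^+|=0$. The two together show that $\partial\Om^+$ is the essential boundary of $\Om$, so $\Ha(\partial\Om^+)=P(\Om)$ by Federer's theorem \cite[Theorem 16.2]{Mag}.
\end{proof}

From now on we identify each $\Om\in\M_\lambda$ with $\Om^+$.

\begin{lemma}\label{l:comp}
If $\lambda_n\to\lambda>0$ and $\Om_n\in\M_{\lambda_n}$, then along a subsequence $\Om_n\to\Om\in\M_\lambda$ in $L^1$ and $\Cp(\Om_n)\to\Cp(\Om)$.
\end{lemma}

\begin{proof}
By Proposition \ref{p:dens} we may assume that $\Om_n\to\Om$ in $L^1$ and $P(\Om_n)\to P(\Om)+s$. Since $|\psi_\tau-\psi_{\tau'}|\le2|\tau-\tau'|$, the sequence is minimizing for $\E_\lambda$. Proposition \ref{p:lsc}, applied in $B_{R_0}$, gives $\min\E_\lambda\ge\E_\lambda(\Om)+as$ with $a>0$. Hence $\Om\in\M_\lambda$ and $s=0$. The same proposition and the lower semicontinuity of $\Cp$ then give $\Cp(\Om_n)\to\Cp(\Om)$.
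\end{proof}

\begin{proof}[Proof of Theorem \ref{t:ex}]
(i) By Theorem \ref{t:rel}, $\inf_{\K_m}E_\lambda=\min\E_\lambda$. By \eqref{forms}, a set $\Om\in\K_m$ therefore minimizes $E_\lambda$ if and only if $\Om^+\in\M_\lambda$ and $\Cp(\Om)\ge\tau$. The other assertions are contained in Proposition \ref{p:dens}.

(ii) By (i), the inclusion $(0,\lambda_c(m)]\subset\Lambda$ follows from Lemma \ref{l:sharp}, and $\Lambda$ is closed by Lemma \ref{l:comp}.

Let $\tau_0=\sigma\sqrt{\lambda_0}:=P(B_{R_0})$. Every set in $\bigcup_\lambda\M_\lambda$ has capacity at most $\tau_0$. Let $\Om\in\M_{\lambda_0}$ and let $E\in\A_m$ have finite perimeter. Choose $\tau\ge\max\{\tau_0,\Cp(E)\}$ and $\Om'\in\M_\lambda$ for the corresponding $\lambda$. By \eqref{forms}, the minimality of $\Om$ gives $F(\Om)\le F(\Om')$, and that of $\Om'$ gives $F(\Om')\le F(E)$. Hence $\Om$ minimizes $F$.

Conversely, \eqref{forms} gives $\E_\lambda\ge\min F+2\tau$. So a minimizer $E$ of $F$ belongs to $\M_\lambda$ whenever $\tau\ge\Cp(E)$. In particular $\Cp(E)\le\tau_0$, and $E\in\M_{\lambda_0}$. Thus $\M_{\lambda_0}$ is the set of minimizers of $F$, and $\lambda_*$ exists by Lemma \ref{l:comp}.

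For $\lambda\ge\lambda_*$, \eqref{forms} now shows that $\min\E_\lambda=\min F+2\tau$ and $\M_\lambda=\M_{\lambda_0}$. By (i), $\lambda_*\in\Lambda$, and no larger $\lambda$ belongs to $\Lambda$.

(iii) Write $\lambda_c=\lambda_c(m)$, and suppose that $\lambda_n\searrow\lambda_c$ with $\lambda_n\notin\Lambda$. Sets $\Om_n\in\M_{\lambda_n}$ then satisfy $\lambda_{\Om_n}<\lambda_n$. By Lemma \ref{l:comp} there is $B\in\M_{\lambda_c}$ with $\lambda_B\le\lambda_c$, and $B$ is a ball by Lemma \ref{l:sharp}. As $B$ has the least capacity in $\A_m$, \eqref{QM} shows that it minimizes $P+G$. Hence $\kappa+g$, and so $g$, is constant on $\partial B$. This proves the first assertion.

If a ball $B$ minimizes $G$, then $F\ge G\ge G(B)=F(B)$. Every minimizer of $F$ thus satisfies $P=\Cp$. It belongs to $\K_m$, so it is a ball by Lemma \ref{l:sharp}, and $\lambda_*=\lambda_c$.

Finally, if $g$ is convex and equals a constant $\gamma$ on $\partial B$, then $g\le\gamma$ in $B$ and $g\ge\gamma$ outside $B$. So $B$ minimizes $G$.
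\end{proof}

\section{Gaps in the existence set: Proof of Theorem \ref{t:gap}}

Since $\lambda_c(m)$ and $\lambda_*$ belong to $\Lambda$, it is enough to find $\lambda\notin\Lambda$ with $\lambda_c(m)<\lambda<\lambda_*$. In both examples, splitting the drop lowers $F$, but detaching a very small droplet does not lower the energy.

\begin{proof}[Proof for $N\ge2$]
Let $B$, $B'$, $B''$ be closed balls of volumes $m$, $m/2$, $m/2$, at mutual distances at least $\ell\ge3$. For $s\in[0,1]$ let
\[
g_s(x):=\min\{s+\dist(x,B),\ \dist(x,B'\cup B'')\},
\]
and let $F_s$ be the corresponding functional \eqref{defF}. Then $F_s(B)=sm$, and $F_s(B'\cup B'')\le c\ell^{1-N}$ by \eqref{far}.

On $U:=\{\dist(\cdot,B)<1\}$ we have $g_s=s+\dist(\cdot,B)$. So every set $\Om\ne B$ in $\A_m$ contained in $U$ has $F_s(\Om)>sm$. A minimizer $\Om\ne B$ of $F_s$ therefore contains a point outside $U$, and \eqref{dens} gives
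\begin{equation}\label{isolated}
|\Om\setminus B|\ge c_1>0,
\end{equation}
with $c_1$ independent of $s$.

Let $s_1$ be the largest $s\in[0,1]$ for which $B$ minimizes $F_s$. It exists because the set of such $s$ is closed and contains $0$. Moreover $s_1m\le c\ell^{1-N}$. We claim that, for $\ell$ large, $s_1<1$ and $B$ is the only ball which minimizes $F_{s_1}$. Indeed, a ball $\widetilde B\ne B$ of volume $m$ meets the unit neighborhood of at most one of the three balls. If it misses those of $B'$ and $B''$, then $\int_{\widetilde B}g_{s_1}>s_1m$. Otherwise at least half of its volume lies outside $B'\cup B''$, and $\int_{\widetilde B}g_{s_1}\ge c(N,m)>s_1m$.

As $s\searrow s_1$, minimizers of $F_s$ converge along a subsequence to a set $\Om'$, by Proposition \ref{p:dens}. By Proposition \ref{p:lsc}, $\Om'$ minimizes $F_{s_1}$. It satisfies \eqref{isolated}, so it is not a ball. Hence $\lambda_*>\lambda_c(m)$ for $g:=g_{s_1}$.

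For this $g$ and $\lambda\ge\lambda_c(m)$, we have $\min\E_\lambda=\E_\lambda(B)=\min F+2\tau$. By \eqref{forms}, a minimizer of $E_\lambda$ must then minimize $F$ and have capacity $\tau$. Suppose that such minimizers exist for a sequence $\lambda_n>\lambda_c(m)$ converging to $\lambda_c(m)$. They satisfy \eqref{isolated}. By Lemmas \ref{l:comp} and \ref{l:sharp}, a subsequence converges to a ball which minimizes $F$ and differs from $B$. This is a contradiction, so $\lambda\notin\Lambda$ for all $\lambda$ slightly larger than $\lambda_c(m)$.
\end{proof}

\begin{proof}[Proof for quadratic potentials in the plane]
By scaling we may take $m=\pi$, so that $\lambda_c(m)$ corresponds to $\tau=2\pi$. Let
\[
g:=\eps q,\qquad q(x):=x_1^2+L^{-3}\eps^2x_2^2,\qquad\tau:=2\pi+\delta.
\]
We choose first $L$ large, then $\delta$ small, and finally $\eps$ small. Constants are independent of $\delta$ and $\eps$. We use the quantitative isoperimetric inequality \cite{FMP}:
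\begin{equation}\label{qiso}
\min_y|\Om\Delta B_1(y)|^2\le c\,(P(\Om)-2\pi)\qquad\text{for }\Om\in\A_\pi.
\end{equation}

\emph{Step 1: $\lambda<\lambda_*$.} Test $F$ with the two discs of area $\pi/2$ centered at $(0,\pm L/\eps)$. By \eqref{far}, $\min F\le\eps(\pi/8+c/L)$. We fix $L$ so that $\min F\le3\pi\eps/16$.

A minimizer $\Om$ of $F$ then satisfies $\int_\Om x_1^2\,dx\le3\pi/16$. On the other hand, $\int_{B_1(y)}\min\{x_1^2,1\}\,dx\ge\pi/4$ for every $y$. Hence $|\Om\Delta B_1(y)|\ge\pi/16$ for every $y$, and \eqref{qiso} gives $P(\Om)\ge2\pi+2\delta_0$ with a universal $\delta_0>0$. For small $\eps$ we get $\Cp(\Om)\ge P(\Om)-F(\Om)\ge2\pi+\delta_0$. So $\lambda<\lambda_*$ if $\delta<\delta_0$.

\emph{Step 2: A minimizer of $E_\lambda$ lies in a disc of radius $2$.} Suppose that $\Om\in\M_\lambda$ and $\Cp(\Om)\ge\tau$. Comparison with $B_1$ gives $F(\Om)+\phi_\tau(\Cp(\Om))\le2\eps$. For small $\eps$ this implies
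\begin{equation}\label{near}
P(\Om)-\Cp(\Om)\le2\eps,\qquad\int_\Om q\,dx\le2,\qquad2\pi+\delta\le P(\Om)\le2\pi+2\delta.
\end{equation}
By \eqref{qiso} there is $y$ with $|\Om\Delta B_1(y)|\le c\sqrt\delta$. The bound on $\int_\Om q\,dx$ gives $|y|\le c/\eps$.

Assume that $x\in\Om$ and $\ell:=|x-y|\ge2$. For $r\le\ell/2$ let $V:=\Om\cap B_r(x)$, $E:=\Om\setminus V$ and $v(r):=|V|$. As $V$ does not meet $B_1(y)$, we have $v\le c\sqrt\delta$. The isoperimetric inequality then gives
\begin{equation}\label{smallv}
v\le c\delta^{1/4}P(V).
\end{equation}
By Lemmas \ref{l:union} and \ref{l:sharp}, $D:=\Cp(\Om)-\Cp(E)\le(1-a)P(V)$, with $a=c/\ell\le1/2$.

Let $t:=(1-v/\pi)^{-1/2}$, so that $tE\in\A_\pi$. Since $q$ is quadratic and $P-\Cp\ge0$, we have $F(tE)\le t^4F(E)$. The minimality of $\Om$ and $0\le\phi_\tau'\le1$ give $F(\Om)\le t^4F(E)+(cv-D)_+$. As $F(\Om)\le2\eps$, it follows that
\[
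F(E)\ge F(\Om)-c_1\eps v-(cv-D)_+.
\]
On the other hand, $F(E)=F(\Om)-P(V)+2v'+D-G(V)$ for a.e.\ $r$, by \eqref{cut}. For small $\delta$, \eqref{smallv} gives $\max\{D,cv\}\le(1-a)P(V)$. Therefore
\[
aP(V)+G(V)\le2v'+c_1\eps v.
\]
There is a constant $K$ such that $q\ge c_1$ on $B_{\ell/2}(x)$ whenever $\ell\ge K/\eps$. In that case $G(V)\ge c_1\eps v$. If instead $\ell\le K/\eps$, then $c_1\eps v\le aP(V)/2$ by \eqref{smallv}, for $\delta$ small. In both cases $aP(V)\le4v'$, so $(\sqrt v)'\ge c/\ell$ and $v(\ell/2)\ge c$. For small $\delta$ this contradicts $v\le c\sqrt\delta$. We fix such a $\delta$, and conclude that $\Om\subset B_2(y)$.

\emph{Step 3: $\lambda\notin\Lambda$.} Suppose that minimizers $\Om_n$ of $E_\lambda$ exist for a sequence $\eps_n\to0$. After translations and along a subsequence, $\Om_n\subset B_2$, $\Om_n\to\Om$ in $L^1$, and $P(\Om_n)\to P(\Om)+s\ge2\pi+\delta$. By \eqref{near} and Proposition \ref{p:lsc}, for some $a>0$,
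\[
P(\Om)+s=\lim_{n\to\infty}\Cp(\Om_n)\le\Cp(\Om)+(1-a)s\le P(\Om)+(1-a)s.
\]
Hence $s=0$ and $P(\Om)=\Cp(\Om)$. In particular, $\Om$ minimizes $F$ for the potential $\dist(\cdot,B_2)$, so it is equivalent to a set in $\K_\pi$ by Theorem \ref{t:ex}. By Lemma \ref{l:sharp} it is a disc. This contradicts $P(\Om)\ge2\pi+\delta$.
\end{proof}

\begin{remark}\label{r:large}\rm
For $N\ge2$ and $g=x_1^2+\dots+x_{N-1}^2+\eta x_N^2$, we have $\lambda_*\to\infty$ as $\eta\to0^+$. Indeed, testing with many equal balls placed far apart on the $x_N$-axis shows that $\min F\to0$. Minimizers $\Om$ of $F$ therefore satisfy $\int_\Om x_1^2\,dx\to0$ and $P(\Om)-\Cp(\Om)\to0$. Since $|\Om\cap\{|x_1|<\rho\}|\le\rho P(\Om)$ for every $\rho>0$, this forces $P(\Om)\to\infty$, and so $\Cp(\Om)\to\infty$.
\end{remark}

\section{Regularity and the Euler--Lagrange equation: Proof of Theorem \ref{t:reg}}

As in \cite{GNR22}, we use the decay of the potential to show that minimizers are almost minimizers of the perimeter. In \cite{GNR22} the decay comes from Reifenberg flatness, which is where a small charge is needed. We deduce it instead from \eqref{dens}, by an argument in the spirit of \cite{Sil}.

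\begin{lemma}\label{l:decay}
Let $\Cp(E)<\infty$ and $0<r\le r_0$. Assume that $|E\cap B_\rho(x_0)|\ge\theta\rho^N$ for all $\rho\in[r,r_0]$, with $\theta>0$. Then $1-u_E\le(r/r_0)^\beta$ a.e.\ in $B_r(x_0)$, for some $\beta=\beta(N,\theta)\in(0,1)$.
\end{lemma}

\begin{proof}
Let $w:=1-u_E$, $\ell(x):=\max\{|x-x_0|,r\}$ and $M:=\|w/\ell^\beta\|_\infty<\infty$. By Lemma \ref{l:pot} and continuity in $\rho$, for a.e.\ $x$ we have $w(x)\le(\Pi_\rho*w)(x)$ for all $\rho>0$. Take $\rho=\ell(x)$ and assume that $\rho\le r_0$. Since $w=0$ on $E$ and $\ell(y)\le\rho+|x-y|$,
\[
w(x)\le M\rho^\beta\Big(\int\Pi_1(z)(1+|z|)^\beta\,dz-\int_{E\cap B_\rho(x_0)}\Pi_\rho(x-y)\,dy\Big).
\]
The second integral is at least $\eta:=c(N)\theta$. For $\beta$ small, the first is at most $1+\eta/2$. Thus $w/\ell^\beta\le(1-\eta/2)M$ where $\ell\le r_0$, while $w/\ell^\beta\le r_0^{-\beta}$ elsewhere. Hence $M\le r_0^{-\beta}$.
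\end{proof}

\begin{proposition}\label{p:C1}
Let $\Om\in\M_\lambda$. Then $\Gamma=\partial^*\Om$ is relatively open in $\partial\Om$ and is a hypersurface of class $C^{1,\alpha}$ for some $\alpha\in(0,\frac12)$. The set $\partial\Om\setminus\Gamma$ is as in Theorem \ref{t:reg}.
\end{proposition}

\begin{proof}
Let $x\in\Om$, let $r$ be small, and set $E_0:=\Om\setminus B_r(x)$. Fix $A\ge1$ with $c_0A^N\ge2\omega_N$. By \eqref{dens}, $|E_0\cap B_\rho(x)|\ge c_0\rho^N/2$ for $\rho\in[Ar,r_0]$. Lemma \ref{l:decay} gives $1-u_{E_0}\le cr^\beta$ on $B_r(x)$. By \eqref{union},
\[
\Cp(\Om)-\Cp(E_0)\le cr^\beta\,\Cp(B_r)\le cr^{N-1+\beta}.
\]
If $E\Delta\Om\Subset B_r(x)$, then $\Cp(E)\ge\Cp(E_0)$. Therefore
\[
P(\Om;B_r(x))\le P(E;B_r(x))+cr^{N-1+\beta}.
\]
Indeed, this is trivial if $P(E)>P(\Om)$, and otherwise it follows from \eqref{pen}, since $P(\Om)\le c$. For sets satisfying this inequality in all small balls centered on their boundary, the stated conclusions are Tamanini's regularity theorem \cite{Tam1,Tam2}.
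\end{proof}

Let $\Om\in\M_\lambda$ and $w:=1-u_\Om$. This function is bounded, vanishes on $\Om$, and solves $(-\Delta)^{1/2}w=0$ in $\R^N\setminus\Om$. It is continuous, by interior regularity and Lemma \ref{l:decay}. We use two boundary estimates for such functions, both of which are local.
\begin{enumerate}[\rm(a)]
\item If $\Gamma$ is of class $C^{1,\alpha}$, $0<\alpha<\frac12$, then $w/\dist(\cdot,\Om)^{1/2}$ is of class $C^{0,\alpha}$ up to $\Gamma$ \cite[Theorem 1.2]{RS}. We call $h$ its trace, so that $\partial_\nu^{1/2}v_\Om=-\I(\Om)h$.
\item If $\Gamma$ is of class $C^{j+1,\alpha}$, with $j\ge1$ and $0<\alpha<\frac12$, then $w/d^{1/2}$ is of class $C^{j,\alpha}$ up to $\Gamma$ \cite[Theorem 1.4]{AR}. Here $d$ is a $C^{j+1,\alpha}$ regularized distance. Hence $h\in C^{j,\alpha}_{\rm loc}(\Gamma)$.
\end{enumerate}

Hadamard formulas of the following type are known for domains of class $C^{1,1}$ or better \cite{DGV,DFW,MNR22}. We need one on a $C^{1,\alpha}$ portion of a possibly singular boundary, so we give a proof. Its last step is the classical computation of the energy release rate at a crack tip.

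\begin{proposition}\label{p:had}
Let $\zeta\in C_c^\infty(\R^N;\R^N)$ satisfy $\operatorname{supp}\zeta\cap\partial\Om\subset\Gamma$, and let $\Om_t:=(\mathrm{Id}+t\zeta)(\Om)$. Then
\[
\frac d{dt}\Cp(\Om_t)\Big|_{t=0}=\frac{\sigma^2}{4(N-1)\omega_{N-1}}\int_\Gamma h^2\,\zeta\cdot\nu\,d\Ha.
\]
\end{proposition}

\begin{proof}
\emph{Step 1: The derivative as a bulk integral.} Write $X=(x,z)\in\R^{N+1}_+$. Unless otherwise indicated, integrals are over this half-space. By \eqref{poisson}, we have $-\partial_z(\Pi_z*k)=\Pi_z/b$ with $b:=\sigma^2/(\pi(N-1)\omega_{N-1})$. So $\|u\|^2$ is $b$ times the Dirichlet energy of the harmonic extension of $u$. Consequently, $\Cp(\Om)$ is the minimum of $b\int|\nabla U|^2$ among $U\in\mathring H^1(\R^{N+1}_+)$ with trace at least $1$ on $\Om$. The minimizer is $1-W$, where $W(x,z):=(\Pi_z*w)(x)$.

Let $Z\in C_c^\infty(\R^{N+1};\R^N\times\{0\})$ be any extension of $\zeta$, and set
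\[
Q_Z(U):=b\int\big(|\nabla U|^2\dive Z-2\nabla U\cdot DZ\,\nabla U\big).
\]
Transporting competitors by $\mathrm{Id}+tZ$, we see that $\Cp(\Om_t)$ is the minimum, over the class admissible for $\Om$, of $(1+O(t^2))\,b\int|\nabla U|^2+tQ_Z(U)$. By uniform convexity, the minimizers converge strongly to $1-W$ as $t\to0$. Hence the derivative exists and equals $T(\zeta):=Q_Z(W)$.

\emph{Step 2: $T$ has a bounded density on $\Gamma$.} Varying the minimizer by multiples of $\eta W$, with $\eta\in C_c^\infty(\R^{N+1})$, we get
\begin{equation}\label{cacc}
\int\eta|\nabla W|^2=-\int W\,\nabla W\cdot\nabla\eta.
\end{equation}
For $y$ in a compact subset of $\Gamma$, (a) gives $0\le w(x)\le c|x-y|^{1/2}$ on $\R^N$. Hence $0\le W(X)\le c|X-(y,0)|^{1/2}$, and \eqref{cacc} implies
\begin{equation}\label{growth}
\int_{\{|X-(y,0)|<r\}}|\nabla W|^2\le cr^N.
\end{equation}

The linear functional $T$ vanishes on fields supported away from $\partial\Om$, since then $\Om_t=\Om$ for small $t$. We may therefore replace $Z$ by $\eta_rZ$, where $\eta_r=1$ near $\partial\Om\times\{0\}$, $\eta_r$ is supported in the $r$-neighborhood of this set, and $|\nabla\eta_r|\le c/r$. Cover the support of $\eta_rZ$ by balls of radius $2r$, centered at $r$-separated points $y_i\in\Gamma$. By \eqref{growth},
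\[
|T(\zeta)|\le c\sum_ir^{N-1}\big(|\zeta(y_i)|+O(r)\big).
\]
Letting $r\to0$ we obtain $|T(\zeta)|\le c\int_\Gamma|\zeta|\,d\Ha$, with $c$ uniform for fields supported in a fixed compact set that does not meet $\partial\Om\setminus\Gamma$. Thus $T(\zeta)=\int_\Gamma\xi\cdot\zeta\,d\Ha$ for some $\xi\in L^\infty_{\rm loc}(\Gamma;\R^N)$.

\emph{Step 3: Blow-up.} Let $y\in\Gamma$ be a Lebesgue point of $\xi$, and let $\nu=\nu(y)$. Set $W_r(X):=r^{-1/2}W((y,0)+rX)$. By (a), the traces of $W_r$ converge to $h(y)(x\cdot\nu)_+^{1/2}$, and they are bounded by $c|x|^{1/2}$. By dominated convergence in the Poisson integral, $W_r\to h(y)W_0$ pointwise and in $L^2_{\rm loc}$, where
\[
W_0:=\rho^{1/2}\cos(\vartheta/2),\qquad x\cdot\nu+iz=\rho e^{i\vartheta}.
\]
By \eqref{growth}, the gradients converge weakly in $L^2_{\rm loc}$, up to the boundary of the half-space. Both $W_r$ and $W_0$ satisfy \eqref{cacc}, so the localized energies converge and the convergence is strong. Testing $T$ with $\zeta((\cdot-y)/r)$ and dividing by $r^{N-1}$, we obtain in the limit
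\[
\xi(y)\cdot\int_{\nu^\perp}\zeta\,d\Ha=h(y)^2\,Q_Z(W_0)
\]
for every $\zeta\in C_c^\infty(\R^N;\R^N)$.

The tensor $S:=|\nabla W_0|^2\,\mathrm{Id}-2\nabla W_0\otimes\nabla W_0$ is divergence free in the half-space. On $\{z=0,\ \rho>0\}$ we have $Z\cdot Se_z=0$, because either $\nabla_xW_0$ or $\partial_zW_0$ vanishes there. A direct computation gives $Se_\rho=-\nu/(4\rho)$. Integrating by parts on $\{\rho>\eps\}$ and letting $\eps\to0$, we find
\[
Q_Z(W_0)=\frac{\pi b}4\int_{\nu^\perp}\zeta\cdot\nu\,d\Ha.
\]
Hence $\xi=\frac{\pi b}4h^2\nu$, which is the claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:reg}]
In view of Proposition \ref{p:C1}, it remains to prove \eqref{EL} and the higher regularity of $\Gamma$.

Let $\zeta$ be as in Proposition \ref{p:had}, with $\int_\Gamma\zeta\cdot\nu\,d\Ha=0$. Then $|\Om_t|=m+O(t^2)$, and Lemma \ref{l:def} restores the volume at an energy cost $O(t^2)$. So the derivative of $P+G+\psi_\tau(\Cp)$ along $\Om_t$ vanishes at $t=0$. Moreover,
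\[
\psi_\tau'(\Cp(\Om))=-\frac{\min\{\lambda,\lambda_\Om\}}{\lambda_\Om},\qquad\frac{\sigma^2h^2}{\lambda_\Om}=(\partial_\nu^{1/2}v_\Om)^2.
\]
Proposition \ref{p:had} therefore shows that \eqref{EL} holds in the weak sense, for some multiplier $p$.

Locally, $\Gamma$ is thus a $C^{1,\alpha}$ graph whose weak mean curvature is $ch^2-g+p$. By (a) this function is of class $C^{0,\alpha}$, so $\Gamma$ is of class $C^{2,\alpha}$ by Schauder theory \cite{GT}. Then (b) gives $h\in C^{1,\alpha}$. Hence $\kappa$ is locally Lipschitz, and $\Gamma$ is of class $C^{2,\gamma}$ for every $\gamma<1$.

Finally, let $g\in C^{k,\gamma}_{\rm loc}$ and take $\alpha\le\gamma$. If $\Gamma$ is of class $C^{j+1,\alpha}$ with $1\le j\le k$, then (b) and \eqref{EL} give $\kappa\in C^{j,\alpha}$, so $\Gamma$ is of class $C^{j+2,\alpha}$. By induction $\Gamma$ is of class $C^{k+2,\alpha}$. One more application of (b) gives $\kappa\in C^{k,\gamma}$, and so $\Gamma$ is of class $C^{k+2,\gamma}$.
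\end{proof}

\begin{thebibliography}{99}

\bibitem{AR} N. Abatangelo and X. Ros-Oton. Obstacle problems for integro-differential operators: higher regularity of free boundaries. \emph{Adv. Math.}, 360:106931, 2020.

\bibitem{DGV} A.-L. Dalibard and D. G\'erard-Varet. On shape optimization problems involving the fractional Laplacian. \emph{ESAIM Control Optim. Calc. Var.}, 19:976--1013, 2013.

\bibitem{DFW} S. M. Djitte, M. M. Fall, and T. Weth. A fractional Hadamard formula and applications. \emph{Calc. Var. Partial Differential Equations}, 60:231, 2021.

\bibitem{FS} R. L. Frank and R. Seiringer. Non-linear ground state representations and sharp Hardy inequalities. \emph{J. Funct. Anal.}, 255:3407--3430, 2008.

\bibitem{FMP} N. Fusco, F. Maggi, and A. Pratelli. The sharp quantitative isoperimetric inequality. \emph{Ann. of Math.}, 168:941--980, 2008.

\bibitem{GT} D. Gilbarg and N. S. Trudinger. \emph{Elliptic Partial Differential Equations of Second Order}. Springer, 2001.

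\bibitem{GNR15} M. Goldman, M. Novaga, and B. Ruffini. Existence and stability for a non-local isoperimetric model of charged liquid drops. \emph{Arch. Ration. Mech. Anal.}, 217:1--36, 2015.

\bibitem{GNR22} M. Goldman, M. Novaga, and B. Ruffini. Rigidity of the ball for an isoperimetric problem with strong capacitary repulsion. arXiv:2201.04376, 2022.

\bibitem{Lan} N. S. Landkof. \emph{Foundations of Modern Potential Theory}. Springer, 1972.

\bibitem{LS} S. Luo and B. Shi. On minima of conducting Riesz drops in higher dimensions. arXiv:2612.16693, 2026.

\bibitem{Mag} F. Maggi. \emph{Sets of Finite Perimeter and Geometric Variational Problems}. Cambridge University Press, 2012.

\bibitem{Mat} P. Mattila. \emph{Geometry of Sets and Measures in Euclidean Spaces}. Cambridge University Press, 1995.

\bibitem{MNR18} C. B. Muratov, M. Novaga, and B. Ruffini. On equilibrium shapes of charged flat drops. \emph{Comm. Pure Appl. Math.}, 71:1049--1073, 2018.

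\bibitem{MNR22} C. B. Muratov, M. Novaga, and B. Ruffini. Conducting flat drops in a confining potential. \emph{Arch. Ration. Mech. Anal.}, 243:1773--1810, 2022. arXiv:2006.02839.

\bibitem{Ray} Lord Rayleigh. On the equilibrium of liquid conducting masses charged with electricity. \emph{Phil. Mag.}, 14:184--186, 1882.

\bibitem{RS} X. Ros-Oton and J. Serra. Boundary regularity estimates for nonlocal elliptic equations in $C^1$ and $C^{1,\alpha}$ domains. \emph{Ann. Mat. Pura Appl.}, 196:1637--1668, 2017.

\bibitem{Sil} L. Silvestre. H\"older estimates for solutions of integro-differential equations like the fractional Laplace. \emph{Indiana Univ. Math. J.}, 55:1155--1174, 2006.

\bibitem{Tam1} I. Tamanini. Boundaries of Caccioppoli sets with H\"older-continuous normal vector. \emph{J. Reine Angew. Math.}, 334:27--39, 1982.

\bibitem{Tam2} I. Tamanini. \emph{Regularity Results for Almost Minimal Oriented Hypersurfaces in $\R^n$}. Quaderni del Dipartimento di Matematica dell'Universit\`a di Lecce, 1984.

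\end{thebibliography}

\end{document}
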